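\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\V}{\mathcal V}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\bf The $N$ breather anomalous waves of the focusing\\ Davey-Stewartson 2 equation: exact blow up criterion,\\ maximal amplitude, and critical periods}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The focusing Davey-Stewartson 2 (DS2) equation has $N$-breather anomalous wave (AW) solutions of Akhmediev type, and some of them blow up at finite time. The conditions for this to happen were known for two orthogonal modes. In this paper we treat any number of nonresonant modes with arbitrary directions. i) We prove that the breathers built on given modes are all regular if and only if $N$ chords of a circle do not cross and an explicit unitary $N\times N$ matrix has positive definite Hermitian part. ii) In the regular case we compute their exact maximal amplitude. iii) We prove that, in every case, almost every $N$-breather is smooth. iv) We solve the problem for all rectangular periods. One elementary inequality decides whether all solutions leaving the background exponentially are global, with a sharp explicit bound, or whether some of them blow up.
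\end{abstract}

\section{Introduction}

The focusing Davey-Stewartson 2 (DS2) equation \cite{DS}
\beq\label{DS2}
\begin{array}{l}
iu_t+u_{xx}-u_{yy}+2qu=0,\\
q_{xx}+q_{yy}=(|u|^2)_{xx}-(|u|^2)_{yy},\qquad u\in\CC,\ q\in\RR,
\end{array}
\eeq
is an integrable $2+1$ dimensional extension of the focusing nonlinear Schr\"odinger (NLS) equation. Its background $u=1$, $q=0$ undergoes modulation instability (MI), with finitely many unstable modes in the doubly periodic setting. This makes it a basic model for multidimensional anomalous (rogue) waves (AWs).

For NLS, the interaction of $N$ unstable modes is described by the $N$-breather of Akhmediev type \cite{IRS,GS1}. That solution is always smooth. Its peak height is $1+2\sum_j\sin\phi_j$, where $2\cos\phi_j$ are the wave numbers \cite{Chin}; see \cite{BT} for the finite gap version of this bound. Smooth DS2 solutions, instead, may blow up \cite{Ozawa,OY2,Taim}. Homoclinic DS2 orbits with two unstable modes were studied by Li \cite{Li}, and a leading order finite gap theory of doubly periodic AWs was developed by Grinevich and Santini \cite{GS2}.

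The closest work is that of Coppini, Grinevich and Santini \cite{CGS}, who constructed the $N$-breather of \eqref{DS2}. For one horizontal and one vertical mode they found the constraint on the parameters that produces blow up. They observed that it can be met in the region $\sin\phi_1+\sin\phi_2>1$, and that it is not generic. They left open the case of more than two modes. To our knowledge it has remained open; see \cite{CS} for a recent account of the subject.

In this paper i) we give a necessary and sufficient regularity criterion for any $N$ and any nonresonant wave vectors (Theorem \ref{T1}). ii) We find the exact maximal amplitude of every regular family (Theorem \ref{T2}). iii) We show that blow up is not generic among $N$-breathers, for any $N$ (Theorem \ref{T3}). iv) We find all the periods $L_x,L_y$ for which a solution leaving the background exponentially can blow up, and the sharp amplitude bound for the other periods (Theorem \ref{T4}).

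Several of our tools are classical. Cauchy determinants for degenerate finite gap solutions can be found in \cite{Kalla}, and positivity of a Hermitian matrix was used as a sufficient condition for the regularity of DS1 rogue waves in \cite{OY1}. Our winding number argument is the multivariable Nyquist test \cite{DMS}. The dimension count in Theorem \ref{T3} is an elementary form of the base point free pencil trick and of Clifford's inequality \cite{ACGH}. The main new observation is that, after a relabelling, the Cauchy matrix of the breather is \emph{unitary}. This is what makes positivity necessary as well as sufficient.

We recall the linear theory. If $u=1+g_1+ig_2$ with $g_1,g_2$ real and small, the Fourier coefficients with wave vector $\vec k=(k,l)\neq0$ satisfy
\beq\label{lin}
\dot g_1=(k^2-l^2)g_2,\qquad \dot g_2=-(k^2-l^2)\big(1-4/|\vec k|^2\big)g_1 .
\eeq
So the mode is unstable when $|\vec k|<2$ and $k^2\ne l^2$. For $0<|\vec k|<2$ the exponents are $\pm\Omega$, where, as in \cite{CGS},
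\beq\label{par}
\vec k=2\cos\phi\,(\cos\theta,\sin\theta),\quad \Omega=2\sin2\phi\cos2\theta,\quad 0<|\phi|<\pi/2 .
\eeq
We allow both signs of $\phi$.

\section{The $N$-breather solutions and their regularity}

Take $N$ modes $(\theta_j,\phi_j)$ and set
\[
\alpha_j=\theta_j+\phi_j,\qquad \beta_j=\theta_j-\phi_j,\qquad s_j=|\sin\phi_j| .
\]
The modes are \emph{nonresonant} if the $2N$ angles $\alpha_j,\beta_j$ are distinct modulo $\pi$. We assume this throughout the section. For $a\in\CC^N$ put $\theta_{j+N}=\theta_j+\pi$, $\phi_{j+N}=\phi_j$, $a_{j+N}=\bar a_j$, and
\beq\label{F}
F(a)=\sum_{J\subset\{1,\dots,2N\}}\ \prod_{j\in J}a_j\prod_{\substack{j,k\in J\\ j<k}}B_{jk},\quad
B_{jk}=\frac{\cos(\theta_j-\theta_k)-\cos(\phi_j-\phi_k)}{\cos(\theta_j-\theta_k)+\cos(\phi_j+\phi_k)} .
\eeq
The function $F$ is real, and nonresonance means that the $B_{jk}$, $j\neq k$, are finite and nonzero. Let $G$ be the same sum with each $a_j$, $1\le j\le 2N$, multiplied by $-e^{2i\phi_j}$.

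We use the following result of \cite{CGS}, which is a complex form of the multisoliton formula of \cite{SA}. (In the preprint of \cite{CGS}, one cosine in $B_{jk}$ is misprinted as $\cosh$.) If
\beq\label{flow}
a_j=a_j^0\,e^{i(k_jx+l_jy)+\Omega_jt},\qquad a^0\in\CC^N,
\eeq
then, wherever $F\ne0$,
\beq\label{sol}
u=G/F,\qquad q=(\partial_x^2-\partial_y^2)\log|F|
\eeq
solve \eqref{DS2}, and $|u|^2=1+\Delta\log|F|$.

The constants $a_j^0$ encode the position and the appearance time of each mode. We allow $a_j^0=0$, in which case the mode is absent. We call the set of modes \emph{regular} if $F(a)>0$ for all $a\in\CC^N$. Since $F(0)=1$, this says that no solution of the family meets a zero of $F$. We begin with two remarks.

\paragraph{Zeros of $F$ are true singularities.} At fixed $t$, $F$ does not vanish identically in $(x,y)$. Indeed, take a direction $\vec e$ orthogonal to no $\vec k_j$. Among the nonzero terms of \eqref{F}, exactly one maximizes $\vec e\cdot\sum_{j\in J}\vec k_j$, and it cannot cancel. By analyticity, arbitrarily near any zero of $F$ there is then a zero that is isolated on a horizontal or on a vertical line. Near it, one of the functions
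\[
2\partial_x^2\log|F|=|u|^2-1+q,\qquad 2\partial_y^2\log|F|=|u|^2-1-q
\]
is unbounded.

\paragraph{The signs of the $\phi_j$ are immaterial.} The change $\phi_j\to-\phi_j$ exchanges $\alpha_j$ and $\beta_j$. For $k\ne j,j+N$ it replaces $(B_{jk},B_{j+N,k})$ by $(1/B_{j+N,k},1/B_{jk})$, while $B_{j,j+N}=s_j^{-2}$ is unchanged. Denote the new sums by $F',G'$. Grouping the terms of \eqref{F} according to $J\cap\{j,j+N\}$ gives, for $a_j\ne0$,
\[
F(a)=\frac{|a_j|^2}{s_j^2}F'(a'),\qquad G(a)=e^{4i\phi_j}\frac{|a_j|^2}{s_j^2}G'(a'),
\]
where $a_j'=s_j^2/\bar a_j$ and $a_k'=B_{jk}B_{j+N,k}\,a_k$. For $a_j=0$ the mode is absent from both families. Hence regularity and the maximum of $|u|$ do not depend on these signs.

\subsection{A unitary Cauchy matrix}

For $j\le2N$ let $z_j=e^{i\alpha_j}$ and $w_j=-e^{i\beta_j}$. The matrix with entries $(z_j-w_j)/(z_j-w_k)$ has unit diagonal, and its $2\times2$ principal minors are the $B_{jk}$. Cauchy's determinant formula and a diagonal conjugation give
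\beq\label{cauchy}
F=\det\Big(\delta_{jk}+a_j\frac{z_j-w_j}{z_j-w_k}\Big)=\det(I+DM),
\eeq
where $D=\diag(a_j\cos\phi_j)$ and $M_{jk}=1/\cos\frac{\alpha_j-\beta_k}2$. We obtain $G$ by replacing $M_{jk}$ with
\[
-e^{i\alpha_j}M_{jk}e^{-i\beta_k}=M_{jk}-2e^{i(\alpha_j-\beta_k)/2},
\]
which is a change of rank one.

For $j,k\le N$ define
\[
K_{jk}=\frac{e^{i(\beta_k-\alpha_j)/2}}{\sin(\alpha_j-\beta_k)},\qquad \xi_j=e^{i\alpha_j/2},\qquad \eta_j=e^{i\beta_j/2},
\]
and
\[
d=\diag(2a_j\cos\phi_j),\qquad X(d)=\begin{pmatrix}\Re d&-i\Im d\\ i\Im d&-\Re d\end{pmatrix}=X(d)^* .
\]
The unitary matrix $T=\frac1{\sqrt2}\left(\begin{smallmatrix}I&I\\ iI&-iI\end{smallmatrix}\right)$ satisfies
\[
T^*MT=2i\diag(K,-\bar K),\qquad T^*DT=\tfrac12X(d)\diag(I,-I).
\]
It also maps $\sqrt2(\xi,0)$ and $\sqrt2(\eta,0)$ to the vectors $(e^{i\alpha_j/2})_{j\le2N}$ and $(e^{i\beta_j/2})_{j\le 2N}$. Therefore, with $\mathbb K=\diag(K,\bar K)$,
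\beq\label{det}
F=\det\big(I+iX(d)\mathbb K\big),\quad
u=1-2\begin{pmatrix}\eta\\0\end{pmatrix}^{\!*}\big(I+iX(d)\mathbb K\big)^{-1}X(d)\begin{pmatrix}\xi\\0\end{pmatrix}.
\eeq

On the circle $\RR/\pi\ZZ$, join $\alpha_j$ to $\beta_j$ by a chord. If no two chords cross, each chord has an even number of endpoints on either side. We can then choose the signs of the $\phi_j$ so that the $\alpha$'s and the $\beta$'s alternate around the circle. We call such signs \emph{adapted}. Put
\[
\Pi(\alpha)=\prod_{k=1}^N\sin(\alpha-\beta_k),\qquad \tilde\Pi(\alpha)=\prod_{k=1}^N\sin(\alpha-\alpha_k),\qquad \Phi=\sum_{k=1}^N\phi_k,
\]
\[
\rho_j=\Big|\frac{\Pi(\alpha_j)}{\tilde\Pi'(\alpha_j)}\Big|^{1/2},\qquad
\sigma_j=\Big|\frac{\tilde\Pi(\beta_j)}{\Pi'(\beta_j)}\Big|^{1/2},\qquad \epsilon_j=\operatorname{sign}\phi_j,
\]
and define
\beq\label{U}
U_{jk}=\epsilon_j\rho_j\sigma_kK_{jk},\qquad b_k=\sigma_k\eta_k,\qquad U=H-iS,
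\eeq
with $H$ and $S$ Hermitian. Note that $\Re U_{jj}>0$.

\begin{lemma}\label{L1}
For adapted signs, $U$ is unitary. Moreover, for some $\kappa=\pm1$,
\beq\label{Ub}
b^*b=\kappa\sin2\Phi,\qquad (Ub)_j=\kappa e^{-2i\Phi}\epsilon_j\rho_j\xi_j .
\eeq
\end{lemma}

\begin{proof}
The $\pi$-periodic function $g=\tilde\Pi/\Pi$ changes sign exactly once between consecutive poles. So its residues have a common sign $-\kappa$, and their moduli are $\sigma_k^2$. Since $g\to e^{\pm2i\Phi}$ as $\Im\alpha\to\pm\infty$, we have
\[
g(\alpha)=\cos2\Phi-\kappa\sum_k\sigma_k^2\cot(\alpha-\beta_k),\qquad \kappa\sum_k\sigma_k^2=\sin2\Phi .
\]
The equations $g(\alpha_i)-g(\alpha_j)=0$ and $|g'(\alpha_j)|=\rho_j^{-2}$ now read
\[
\sum_k\frac{\rho_i\rho_j\sigma_k^2}{\sin(\alpha_i-\beta_k)\sin(\alpha_j-\beta_k)}=\delta_{ij},
\]
so $UU^*=I$. Finally, $g(\alpha_j)=0$ gives $\kappa\sum_k\sigma_k^2\,(\cot(\alpha_j-\beta_k)-i)=e^{-2i\Phi}$. This is the second identity in \eqref{Ub}.
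\end{proof}

\subsection{The regularity criterion}

Let $\V_N$ be the complex span of the functions $e^{in\alpha/2}$, $n=1-2N,\,5-2N,\dots,2N-3$.

\begin{theorem}\label{T1}
For $N$ nonresonant modes the following are equivalent.

(a) The modes are regular.

(b) No nonzero $f\in\V_N$ satisfies
\beq\label{bvp}
\Re\big[f(\alpha_j)\overline{f(\beta_j)}\big]=0,\qquad j=1,\dots,N .
\eeq

(c) No two chords cross and, for adapted signs, $H=\frac12(U+U^*)$ is positive definite.
\end{theorem}

\begin{proof}
The formula
\[
f(\alpha)=\Pi(\alpha)\sum_kv_k\frac{e^{i(\beta_k-\alpha)/2}}{\sin(\alpha-\beta_k)}
\]
defines a linear bijection from $\CC^N$ to $\V_N$, with $v_j=f(\beta_j)/\Pi'(\beta_j)$ and $(Kv)_j=f(\alpha_j)/\Pi(\alpha_j)$. Thus \eqref{bvp} is equivalent to
\beq\label{bvp2}
\Re\big[\bar v_j(Kv)_j\big]=0,\qquad j=1,\dots,N .
\eeq

\emph{(c)$\Rightarrow$(a).} We may use adapted signs. Put $\tilde d_j=d_j/(\epsilon_j\rho_j\sigma_j)$ and $\UU=\diag(U,\bar U)$. A diagonal conjugation turns \eqref{det} into $F=\det(I+iX(\tilde d)\UU)$. If $v+iX(\tilde d)\UU v=0$, then
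\[
(\UU v)^*v=-i\,(\UU v)^*X(\tilde d)\,\UU v
\]
is purely imaginary. The Hermitian part of $\UU$ is positive definite, so $v=0$. Hence $F$ has no zeros.

\emph{(a)$\Rightarrow$(b).} Suppose that (b) fails. Pass to a minimal subset of modes for which it fails, setting $a_j=0$ for the others, and let $f$ be a nonzero solution of \eqref{bvp}. Then $f(\alpha_j)\ne0$ for all $j$, since otherwise $f/\sin(\alpha-\alpha_j)$ would solve the problem without the mode $j$. By \eqref{bvp2}, there are real numbers $d_j$ with $v_j+id_j(Kv)_j=0$. For real $d$, \eqref{det} gives $F=|\det(I+idK)|^2$, which therefore vanishes.

\emph{(b)$\Rightarrow$(c).} We first show that the chords do not cross. Property (b) passes to subsets of modes, because a solution for a subset can be multiplied by $\sin(\alpha-\alpha_k)$ for each missing mode $k$. Consider two modes, and $f=q_0e^{i\alpha/2}+q_1e^{-3i\alpha/2}$. Then
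\[
\Re\big[f(\alpha_j)\overline{f(\beta_j)}\big]=\cos\phi_j\,\big(|q_0+q_1e^{-2i\theta_j}|^2-4s_j^2|q_1|^2\big).
\]
So \eqref{bvp} places $q_0/q_1$ on two circles of radii $2s_1$ and $2s_2$, whose centers are at distance $2|\sin(\theta_1-\theta_2)|$. The circles meet if and only if
\beq\label{tri}
|s_1-s_2|\le|\sin(\theta_1-\theta_2)|\le s_1+s_2 .
\eeq
Take $\phi_1,\phi_2>0$. The two chords cross when the product of the four sines of $\alpha_1-\alpha_2$, $\beta_1-\beta_2$, $\alpha_1-\beta_2$, $\beta_1-\alpha_2$ is negative. This means
\[
|\sin(\phi_1-\phi_2)|<|\sin(\theta_1-\theta_2)|<\sin(\phi_1+\phi_2),
\]
which implies \eqref{tri}. Hence (b) excludes crossings.

Condition (b) does not depend on the signs, so we choose them adapted. On the torus $|\zeta_1|=\dots=|\zeta_N|=1$ consider
\[
p_U(\zeta)=\det\big(I+U-\diag(\zeta)(I-U)\big).
\]
A null vector $v$ of this matrix satisfies $|v_j+(Uv)_j|=|v_j-(Uv)_j|$ for all $j$, so $(\sigma_jv_j)$ solves \eqref{bvp2}. By (b), $p_U$ has no zeros on the torus. It is affine in each $\zeta_j$, so its winding number $\nu_j$ in $\zeta_j$ is $0$ or $1$. By continuity, $\nu_j$ is independent of the other variables.

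Let $E=\diag((-1)^{\nu_j})$. Changing the sign of the $j$th row of $U$ replaces $p_U$ by $-\zeta_j\,p_U(\dots,\zeta_j^{-1},\dots)$. So all the winding numbers of $p_{EU}$ are zero, and so is its winding number along the diagonal of the torus. It follows that
\[
p_{EU}(\lambda,\dots,\lambda)=\prod_{\mu\in\operatorname{spec}EU}\big(1+\mu-\lambda(1-\mu)\big)
\]
has no zeros in $|\lambda|\le1$. Thus every eigenvalue $\mu$ of $EU$ has $\Re\mu>0$. By Lemma \ref{L1}, $EU$ is unitary, hence normal, so its Hermitian part is positive definite. In particular its diagonal entries have positive real part. Since $\Re U_{jj}>0$, we get $E=I$ and $H>0$.
\end{proof}

\subsection{The maximal amplitude}

\begin{theorem}\label{T2}
Let the modes be regular and the signs adapted. Put
\[
C_0=\cos2\Phi+\kappa\,b^*H^{-1}Sb,\qquad R_0=b^*H^{-1}b .
\]
Then $C_0$ is real, and every solution of the family satisfies
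\beq\label{disc}
\big|e^{-2i\Phi}u(x,y,t)-C_0\big|\le R_0 .
\eeq
The values $e^{-2i\Phi}u=C_0\mp\kappa R_0$ are taken at the two points $d_j=\pm\epsilon_j\rho_j\sigma_j$, with the same sign for all $j$. In particular $\max|u|=|C_0|+R_0$.
\end{theorem}

\begin{proof}
Since $U$ is unitary, $H$ and $S$ commute and $H^2+S^2=I$. So $C_0$ is real. Write $\UU=\mathbb H-i\mathbb S$ in the same way, and set
\[
Y=iX(\tilde d)\UU,\quad w=(b,0),\quad v=(I+Y)^{-1}w,\quad w'=i(Yv-v).
\]
Then $w+iw'=2v$ and $w-iw'=2Yv$. By \eqref{det} and \eqref{Ub},
\beq\label{uw}
u=1+2i\kappa e^{2i\Phi}w^*Yv=e^{2i\Phi}\big(\cos2\Phi+\kappa\,w^*w'\big).
\eeq
Since $X(\tilde d)$ is Hermitian, $\Re[(Yv)^*\UU v]=0$. In terms of $w$ and $w'$ this reads
\[
w^*\mathbb Hw-w'^*\mathbb Hw'+2\Re(w^*\mathbb Sw')=0 .
\]
Completing the square, $w''=w'-\mathbb H^{-1}\mathbb Sw$ satisfies $w''^*\mathbb Hw''=w^*\mathbb H^{-1}w=R_0$. The Cauchy-Schwarz inequality gives $|w^*w''|\le R_0$. With \eqref{uw}, this is \eqref{disc}.

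If all $\tilde d_j=\pm1$, then $Y$ acts as $\pm iU$ on the first component. For an eigenvalue $e^{-i\lambda}$ of $U$ we have
\[
i\,\frac{\pm ie^{-i\lambda}-1}{\pm ie^{-i\lambda}+1}=\frac{\sin\lambda\mp1}{\cos\lambda}.
\]
Hence $w'=(H^{-1}(S\mp I)b,0)$, which gives the two extreme values.
\end{proof}

\subsection{The simplest cases}

\paragraph{N=1.} Here $U=e^{-i\phi}$, $C_0=1$ and $R_0=2|\sin\phi|$. We recover the height of the Akhmediev breather.

\paragraph{N=2.} By \eqref{tri}, two modes can blow up if and only if $s_1$, $s_2$ and $|\sin(\theta_1-\theta_2)|$ are the sides of a triangle, possibly degenerate. For orthogonal modes this is $s_1+s_2\ge1$, in agreement with \cite{CGS}. For parallel modes it never happens, in agreement with NLS.

\paragraph{A star of $N$ modes.} Let $\theta_j=\pi j/N$ and $\phi_j=\phi>0$, with $\sin2N\phi\ne0$. These signs make the $\alpha$'s and the $\beta$'s alternate, and $\rho_j,\sigma_j$ do not depend on $j$. Also, $\Pi$ is proportional to $\sin N(\alpha+\phi)$. Hence the vector $v$ corresponding to $f=e^{in\alpha/2}\in\V_N$ is an eigenvector of $U$, with eigenvalue $\operatorname{sign}(\sin2N\phi)\,e^{in\phi}$.

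As $|n|$ runs over $1,3,\dots,2N-1$, the numbers $\cos n\phi$ have one strict sign only if $(2N-1)\phi<\pi/2$. In that range the chords are disjoint and $H>0$. The vector $b$ is the eigenvector with $n=1-2N$. Thus the star is regular if and only if $\phi<\pi/(4N-2)$, and then
\[
\max|u|=\frac{\cos\phi+\sin2N\phi}{\cos(2N-1)\phi}.
\]
We remark that regularity cannot be decided pair by pair. For $N=3$ and $\pi/10\le\phi<\arcsin(\sqrt3/4)$, every pair of modes is regular, but the triple is not.

\subsection{Blow up is never generic}

\begin{theorem}\label{T3}
For $N$ nonresonant modes, the set $Z_N=\{a\in\CC^N:F(a)=0\}$ has real dimension at most $2N-4$. Consequently, for almost every $a^0\in\CC^N$ the solution \eqref{flow}, \eqref{sol} is smooth for all $x,y,t$.
\end{theorem}

\begin{proof}
The parameters $a^0$ of the singular solutions form a smooth image of $\RR^3\times Z_N$. So the second statement follows from the first. All the sets below are semialgebraic, and we use the standard properties of their dimension \cite{BCR}.

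\emph{Step 1: null vectors as polynomials.} For a null vector $v$ of the first matrix in \eqref{cauchy}, write $\sum_kv_k/(z-w_k)=P(z)/\prod_k(z-w_k)$. This identifies the kernel with the space $\mathcal K_a$ of polynomials of degree $<2N$ such that
\[
P(w_j)=\gamma_ja_jP(z_j),\qquad \gamma_j=-\prod_{k\ne j}\frac{w_j-w_k}{z_j-w_k},\qquad j=1,\dots,2N .
\]
Let $P^\#(z)=z^{2N-1}\overline{P(-1/\bar z)}$. We have $\gamma_{j+N}=\gamma_j$ and $\bar\gamma_j=(z_j/w_j)^{2N-1}\gamma_j$, so $\mathcal K_a$ is invariant under $\#$. Since $\#$ is antilinear and $P^{\#\#}=-P$, a nonzero $\mathcal K_a$ has real dimension at least $4$.

Each $\mathcal K_a$ is contained in the set $\mathcal Y_N$ of polynomials of degree $<2N$ satisfying
\[
E_j(P):=P(z_j)P^\#(w_j)-P^\#(z_j)P(w_j)=0,\qquad j=1,\dots,2N .
\]
Here $E_{j+N}=(z_jw_j)^{2N-1}\bar E_j$. So these are $2N$ real equations in $4N$ real unknowns.

\emph{Step 2: $\dim\mathcal Y_N\le2N$.} We use induction. For $N=1$, $E_1=(|p_0|^2+|p_1|^2)(w_1-z_1)$ if $P=p_0+p_1z$, so $\mathcal Y_1=\{0\}$.

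Suppose that $P$ and $P^\#$ have a common zero on the Riemann sphere. Then $P=(z-w)(1+\bar wz)P_1$ for some $w\in\CC$, with $\deg P_1<2N-2$. The first two factors vanish at the points $\pm z_j,\pm w_j$ of at most one mode. So $P_1\in\mathcal Y_{N-1}$ for some $N-1$ of the modes. These $P$ form a set of dimension at most $2+2(N-1)$.

The points of $\mathcal Y_N$ where the differentials of the equations are independent form a manifold of dimension $2N$.

It remains to consider the $P$ having no common zero with $P^\#$ and such that $\sum_j\lambda_j\,dE_j=0$ for some nonzero $\lambda\in\CC^{2N}$. Separating the linear and antilinear parts of this relation gives
\[
\sum_j\lambda_j\big[Q(z_j)R(w_j)-Q(w_j)R(z_j)\big]=0
\]
for $R=P$ and $R=P^\#$, and for all $Q$ of degree $<2N$.

Put $W=\prod_{j=1}^{2N}(z-z_j)(z-w_j)$. By the residue theorem and a dimension count, the weights on the $4N$ zeros of $W$ that annihilate all such $Q$ are the values of $\tilde R/W'$ with $\deg\tilde R<2N$. Hence
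\beq\label{dual}
\tilde R(z_j)=\lambda_jW'(z_j)R(w_j),\qquad \tilde R(w_j)=-\lambda_jW'(w_j)R(z_j).
\eeq
The polynomial $\tilde PP^\#-\widetilde{P^\#}P$ has degree at most $4N-2$ and vanishes at the zeros of $W$. So it is zero. As $P$ and $P^\#$ have no common zero, $(\tilde P,\widetilde{P^\#})$ is a constant multiple of $(P,P^\#)$. The constant is nonzero because $\lambda\ne0$. Then \eqref{dual} gives
\[
P(w_j)=\mu_jP(z_j),\qquad \mu_j^2=-W'(w_j)/W'(z_j),\qquad j=1,\dots,2N.
\]

Thus $P$ lies in one of finitely many complex linear spaces. Let $n$ be the dimension of one of them. For $P_1,P_2$ in it, $P_1P_2/W$ vanishes at infinity and has opposite residues at $z_j$ and $w_j$. So these products span a space of dimension at most $2N$. On the other hand, they have at least $2n-1$ different degrees. Hence $n\le N$, and Step 2 is complete.

\emph{Step 3.} We use induction again, starting from $Z_1=\emptyset$. Suppose that some nonzero $P\in\mathcal K_a$ vanishes at $\pm z_j$. Then it vanishes at $\pm w_j$, and it stays in the kernel when $a_j$ is replaced by $0$. Such $a$ belong to one of $N$ sets $\CC\times Z_{N-1}$, of dimension at most $2N-4$.

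For every other $a\in Z_N$, each nonzero $P\in\mathcal K_a$ determines $a$. The corresponding sets $\mathcal K_a\setminus\{0\}$ are therefore disjoint subsets of $\mathcal Y_N$, each of dimension at least $4$. So these $a$ also form a set of dimension at most $2N-4$.
\end{proof}

\section{Modulation instability and blow up in the doubly periodic problem}

We now consider \eqref{DS2} with periods $L_x,L_y$ and with $q$ of zero mean. The wave vectors are $\vec k_{j,n}=2\pi(j/L_x,n/L_y)$. We say that a solution $u\in C((-\infty,T);H^s)$, $s>1$, \emph{emerges from the background} if, for some $\gamma>0$,
\[
\|u(t)-1\|_{H^s}=O(e^{\gamma t}),\qquad t\to-\infty .
\]
If one period is at most $\pi$, all unstable modes are parallel and their breathers are those of NLS. Exchanging $x$ and $y$ and conjugating $u$ if necessary, we therefore assume $L_x\ge L_y>\pi$.

Let $m$ be the largest integer below $L_x/\pi$, and put
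\[
c=\frac\pi{L_y},\qquad s_j=\sqrt{1-\Big(\frac{\pi j}{L_x}\Big)^2},\quad j=1,\dots,m,
\]
\beq\label{Lambda}
\Lambda=\sqrt{\frac{1-c}{1+c}}\ \prod_{j=1}^m\frac{c+s_j}{c-s_j}\quad\mbox{if }s_1<c,\qquad \Lambda=\infty\quad\mbox{if }s_1\ge c .
\eeq

\begin{theorem}\label{T4}
i) If $\Lambda<1$, every solution emerging from the background is a breather built on the modes $\vec k_{1,0},\dots,\vec k_{m,0},\vec k_{0,1}$. It is smooth for all times and satisfies
\beq\label{A}
|u|\le A:=2\sum_{j=1}^ms_j-1+2c\,\frac{1+\Lambda}{1-\Lambda}.
\eeq
The value $A$ is attained by one of these solutions.

ii) If $\Lambda\ge1$, there is a real analytic solution emerging from the background with $\|u(t)\|_\infty\to\infty$ at a finite time. In particular, some perturbations of the background that are arbitrarily small in any $H^s$ blow up.
\end{theorem}

The quantity $\Lambda$ increases with both periods, and it tends to $0$ as $L_y\downarrow\pi$ at fixed $L_x$. So case i) occurs with arbitrarily many unstable modes. For the square, it occurs exactly when $L_x=L_y<2\pi/\sqrt3$. For $m=1$, writing $s'=\sqrt{1-c^2}$, the condition $\Lambda<1$ becomes $s_1+s'<1$, and
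\[
A=1+2s_1+2s'+\frac{4s_1s'}{1-s_1-s'} .
\]
This is the maximal amplitude of the 2-breather of \cite{CGS}. Its last term has no analogue for NLS.

In the proof we set $N=m+1$. The horizontal modes have $\theta_j=0$ and $|\sin\phi_j|=s_j$. The vertical mode has $\theta_N=\pi/2$ and $\cos\phi_N=c$. In the next two subsections $s_1<c$, so these modes are nonresonant.

\subsection{The critical periods}

We show that the $N$ modes are regular if and only if $\Lambda<1$. Let $\omega=e^{i\pi/4}$ and $\chi_\pm(\alpha)=\cos(\frac\alpha2\mp\frac\pi4)$. For a polynomial $R$, with even and odd parts $R_{\rm ev}$ and $R_{\rm odd}$, put
\beq\label{fR}
\begin{split}
f_R(\alpha)&=\omega\chi_+R(\sin\alpha)+\bar\omega\chi_-R(-\sin\alpha)\\
&=e^{i\alpha/2}R_{\rm ev}(\sin\alpha)+ie^{-i\alpha/2}R_{\rm odd}(\sin\alpha).
\end{split}
\eeq
The second form shows that $R\mapsto f_R$ maps the polynomials of degree $<n$ bijectively onto $\V_n$ for even $n$, and onto $\overline{\V_n}$ for odd $n$. Complex conjugation of $f$ preserves \eqref{bvp}. The first form gives, with $\chi_\pm=\chi_\pm(\phi)$,
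\beq\label{values}
\begin{array}{l}
f_R(\pm\phi)=\omega^{\pm1}\chi_+R(\sin\phi)+\omega^{\mp1}\chi_-R(-\sin\phi),\\[3pt]
f_R(\frac\pi2\pm\phi)=\omega\cos\frac\phi2\,R(\cos\phi)\mp\bar\omega\sin\frac\phi2\,R(-\cos\phi).
\end{array}
\eeq
By Theorem \ref{T1}, the modes fail to be regular exactly when some $R\ne0$ of degree at most $m$ satisfies
\begin{align}
&\Re\big[R(s_j)\overline{R(-s_j)}\big]=0,\qquad j=1,\dots,m,\label{hor}\\
&(1+c)|R(c)|^2-(1-c)|R(-c)|^2=0 .\label{ver}
\end{align}

\paragraph{The case $\Lambda\ge1$.} Deform $\prod_j(s+s_j)$ into $\prod_j(s-s_j)$ one factor at a time, through the factors $s+s_je^{i\psi}$, $0\le\psi\le\pi$. Conditions \eqref{hor} hold along this path. The left side of \eqref{ver} is positive at the start. It is nonpositive at the end, because $\Lambda\ge1$. So it vanishes somewhere, and the modes are not regular.

\paragraph{The case $\Lambda<1$.} Let $R\ne0$ satisfy \eqref{hor}. Put $\bar R(s)=\overline{R(\bar s)}$ and
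\[
\mathcal R(s)=\begin{pmatrix}R(s)&-\bar R(s)\\ R(-s)&\bar R(-s)\end{pmatrix}.
\]
The determinant of $\mathcal R$ is an even polynomial of degree at most $2m$, and it vanishes at $\pm s_j$. On the imaginary axis it equals $|R(s)|^2+|R(-s)|^2$. After rescaling $R$, it is therefore $\prod_j(s_j^2-s^2)$.

It follows that $\mathcal R(s)/\prod_j(s+s_j)$ is unitary on the imaginary axis. This matrix is holomorphic and bounded for $\Re s\ge0$, so its norm is at most $1$ there. The singular values of $\mathcal R(c)$ are thus at most $\prod_j(c+s_j)$. Their product is $\prod_j(c^2-s_j^2)$, so they are at least $\prod_j(c-s_j)$.

The rows of $\mathcal R(c)$ have norms $\sqrt2|R(c)|$ and $\sqrt2|R(-c)|$, and these lie between the singular values. Hence $R(c)\ne0$ and
\[
(1-c)|R(-c)|^2\le\Lambda^2(1+c)|R(c)|^2 .
\]
So \eqref{ver} fails, and the modes are regular.

\subsection{The highest wave}

Let $\Lambda<1$. By Theorem \ref{T2}, the maximum of $|u|$ is attained at one of the $2^N$ real points $d_j=\pm\rho_j\sigma_j$. We compute $|u|$ at all of them.

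For real $d$, \eqref{det} reads $u=1-2\eta^*v$ with $v=(I+idK)^{-1}d\xi$. Define
\[
f(\alpha)=\Pi(\alpha)\Big(e^{i\alpha/2}-i\sum_kv_k\frac{e^{i(\beta_k-\alpha)/2}}{\sin(\alpha-\beta_k)}\Big)\in\overline{\V_{N+1}} .
\]
Then $v_j=d_jf(\alpha_j)/\Pi(\alpha_j)$ and $f(\beta_j)=-iv_j\Pi'(\beta_j)$. For our modes $\beta_j\equiv-\alpha_j$ modulo $\pi$, so $\rho_j\sigma_j=|\Pi(\alpha_j)/\Pi'(\beta_j)|$. The $2^N$ points therefore give the conditions $f(\beta_j)=\pm if(\alpha_j)$, with all possible choices of signs.

As $\Im\alpha\to-\infty$ the bracket in $f$ is asymptotic to $e^{i\alpha/2}$, and as $\Im\alpha\to+\infty$ it equals $(u+o(1))e^{i\alpha/2}$. So the two extreme Fourier coefficients of $f$, with frequencies of modulus $N+\frac12$ and $N-\frac12$, have moduli in the ratio $1:|u|$. Either $f$ or $\bar f$ is a multiple of $f_R$, with $R=s^N+r_1s^{N-1}+\cdots$. By the second form in \eqref{fR}, the same ratio is $1:|1+2r_1|$. Thus $|u|=|1+2r_1|$.

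By \eqref{values}, the horizontal conditions say that
\[
R=(s+r)\prod_{j=1}^m(s+e_js_j),\qquad e_j=\pm1 .
\]
The vertical condition says that $\sqrt{1+c}\,R(c)=\pm\sqrt{1-c}\,R(-c)$. Solving it for $r$, we find
\[
|u|=\Big|2\sum_je_js_j-\Big(2c\,\frac{1+\Lambda_e}{1-\Lambda_e}-1\Big)\Big|,\qquad
\Lambda_e=\pm\sqrt{\frac{1-c}{1+c}}\prod_j\frac{c-e_js_j}{c+e_js_j}.
\]
Since $|\Lambda_e|\le\Lambda$, the inner bracket lies between $-1$ and $2c\frac{1+\Lambda}{1-\Lambda}-1$. The last number is at least $1+2\sqrt{1-c^2}$. Hence $|u|\le A$, with equality when all $e_j=-1$ and $\Lambda_e=\Lambda$.

\subsection{Solutions emerging from the background}

From now on we choose the signs of the $\phi_j$ so that all $\Omega_j>0$. Then every breather of the family emerges from the background.

\paragraph{Proof of Theorem \ref{T4} i).} Since $s_1<c$, we have $|\vec k_{1,1}|^2=4(1-s_1^2+c^2)>4$. Since $L_x\ge L_y$, we have $c^2>s_1^2\ge1-c^2$, so $|\vec k_{0,2}|=4c>2$. The $N$ modes above are therefore the only unstable ones, up to sign. It remains to show that every emerging solution is a breather. We use the Lyapunov-Perron argument.

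Write the equation for $v=u-1$ as $v_t=\mathcal Av+\mathcal N(v)$, with $\mathcal A$ real linear. The space $H^s$ is an algebra, and $q$ is obtained from $|u|^2$ by a bounded Fourier multiplier. So, for small $v_1,v_2$,
\[
\|\mathcal N(v_1)-\mathcal N(v_2)\|\le C(\|v_1\|+\|v_2\|)\,\|v_1-v_2\| .
\]
Let $P_+$ be the spectral projection on the growing solutions of \eqref{lin}. Its range has real dimension $2N$. For $|\vec k|>2$, the system \eqref{lin} conserves $(1-4/|\vec k|^2)|g_1|^2+|g_2|^2$. Only finitely many modes have $|\vec k|\le 2$. Hence, with $\gamma_0=\min_j\Omega_j$,
\[
\|e^{t\mathcal A}(I-P_+)\|\le C(1+t),\qquad \|e^{-t\mathcal A}P_+\|\le Ce^{-\gamma_0t},\qquad t\ge0 .
\]

We may take $0<\gamma<\gamma_0$. For $t\le t_0$, an emerging solution satisfies
\[
\begin{split}
v(t)=e^{(t-t_0)\mathcal A}P_+v(t_0)&-\int_t^{t_0}e^{(t-t')\mathcal A}P_+\mathcal N(v(t'))\,dt'\\
&+\int_{-\infty}^te^{(t-t')\mathcal A}(I-P_+)\mathcal N(v(t'))\,dt' .
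\end{split}
\]
Take two such solutions, of norm at most $\delta$ for $t\le t_0$, with the same $P_+v(t_0)$. The quantity $\sup_{t\le t_0}e^{-\gamma t}\|v_1-v_2\|$ is finite and is at most $C\delta$ times itself. For small $\delta$ the two solutions coincide.

For the breathers,
\[
u-1=-\sum_{j=1}^N(1+e^{2i\phi_j})(a_j+\bar a_j)+O(|a|^2).
\]
The linear term runs over all the growing solutions of \eqref{lin}. By the inverse function theorem, every small value of $P_+v(t_0)$ is taken by a breather that is small for $t\le t_0$. So any emerging solution agrees with a breather for very negative times. By uniqueness in $H^s$, it agrees with it at all later times. The two previous subsections give regularity and the sharp bound \eqref{A}. \qed

\paragraph{Proof of Theorem \ref{T4} ii).} We first find a doubly periodic breather whose function $F$ has a zero.

If $s_1<c$, this was done above. If $s_1>c$, the pair $\vec k_{1,0},\vec k_{0,1}$ is nonresonant. It satisfies \eqref{tri}, because $s_1+\sqrt{1-c^2}>1$.

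If $s_1=c$, this pair is resonant, and our choice of signs gives $\phi_1-\phi_N=\pi/2$. The coefficients $B_{jk}$ between the two modes vanish, and \eqref{sol} is still a solution, by continuity. With $s_N^2=1-s_1^2$,
\[
F=|a_1/s_1+s_1|^2+|a_N/s_N+s_N|^2 .
\]
This is the limiting solution found in \cite{CGS}. It vanishes at $a_1=-s_1^2$, $a_N=-s_N^2$.

In all three cases $F\to1$ uniformly as $t\to-\infty$, and $F(\cdot,\cdot,t)$ is never identically zero. Let $T$ be the first time at which $F$ has a zero. For $t<T$ we have $\Delta\log F=|u|^2-1$ on the torus. Hence
\[
\max_{x,y}\log F-\min_{x,y}\log F\le C\big(1+\|u(t)\|_\infty^2\big).
\]
If $\|u(t)\|_\infty$ stayed bounded along a sequence $t\uparrow T$, then $F(\cdot,\cdot,T)$ would vanish identically. Therefore $\|u(t)\|_\infty\to\infty$. The values of this solution at very negative times are the required small perturbations. \qed

\section{Conclusions and future perspectives}

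We have determined when the $N$-breathers of the focusing DS2 equation can blow up, for any number of nonresonant modes. 1) The whole family is regular exactly when the chords do not cross and the unitary matrix \eqref{U} has its spectrum in the open right half plane. 2) The same matrix gives the maximal amplitude. 3) Singular breathers always form a set of measure zero. 4) For rectangular periods, the curve $\Lambda=1$ separates bounded AWs emerging from the background from AWs that can blow up.

Some questions are not settled here. 1) Theorem \ref{T4} i) concerns the solutions that emerge from the background. We have not proved that every small perturbation stays bounded during the recurrence when $\Lambda<1$, although we expect this, with the bound $A+o(1)$. 2) Theorem \ref{T1} applies to nonresonant modes of any lattice, and it would be interesting to obtain from it a closed form of the critical set for oblique periods. 3) General resonant sets of modes, and the finite gap solutions of \cite{GS2}, require an extension of Lemma \ref{L1} to other spectral curves.

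\end{document}
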